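# Exact sensitivity limit of lossy coherence de Broglie waves and its attainment using hyperbolic-secant coupled interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract:** Coherence de Broglie waves (CBWs) in $n$ coupled Mach-Zehnder interferometers (MZIs) improve phase sensitivity $n$-fold, but the gain decays exponentially once the phase element absorbs light. Here, we solve the lossy problem exactly for every order $n$ and transmissivity $\eta$. We prove that a photon surviving $n$ passes with probability $T$ carries a Fisher information of at most $4\eta(1-T)(1-\eta^n/T)/(1-\eta)^2$, even with extra modes, ancillas and feedback. A two-path CBW chain driven by a laser attains this bound at every $T$ when its couplings follow a hyperbolic-secant profile. The resulting maximum per input photon, $4\eta(1-\eta^{n/2})^2/(1-\eta)^2$, exceeds the optimized CBW and multipass values for all $n\ge2$. For weak absorption and long chains, it is 3.22 times the best value of a uniform chain of any order. It also approaches the limit for arbitrary entangled light exponentially fast in $n$. All results are analytic.

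**Introduction**

Kim and Ham observed doubled fringes in asymmetrically coupled MZIs and predicted the sensitivity $\Delta\varphi_{CBW}=\Delta\varphi/n$ for higher orders[1]. They have since reached $n=3$[2], and Ham has shown that the Fisher information scales as in multipass interferometry[3,4]. Because the same light crosses every phase element, the $n$-fold law fails for an absorbing sample. The best uniform multipass scheme under loss is known[5,6], and its information falls to zero at large $n$.

Interference between the passes can do better. Birchall et al. found such schemes by a non-exhaustive numerical search[7]. Yu et al. also report a gain from adaptive control, as described in ref. 6. The closest earlier work is the chain interferometer of Koppell and Kasevich[8]. Its geometrically increasing couplings reach the quantum limit per *absorbed* photon as $n\to\infty$. That solution assumes infinitesimal couplings, for which the information per *input* photon vanishes. Ring resonators use input photons efficiently[9], but they need an unbounded number of passes. To our knowledge, the optimum at finite $n$ has not been determined.

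Here, we obtain the complete trade-off between information, absorption and order, together with a device that attains it. The device is essentially that of ref. 1. Its control phase $\varphi$, whose intermediate values were treated there as an error, is set to a different intermediate value at each stage.

*Proposed setup*

```
          ┌─[z]─┐       ┌─[z]─┐             ┌─[z]─┐     ┌─ D+
  L ── IS ┤     ├ R(θ1) ┤     ├ R(θ2) ··· ──┤     ├─ BS ┤
          └─────┘       └─────┘             └─────┘     └─ D−
```

**Fig. 1| A CBW chain with unequal couplings.** L: light source, IS: input splitter, z: lossy sample, R: control MZI acting as a two-path coupler, BS: 50/50 beam splitter, D: photon counter.

Figure 1 contains $n$ sensing MZIs. Each multiplies the amplitude in its sample arm by

$$z=re^{i\psi},\qquad r=\sqrt\eta=e^{-\gamma},\qquad 0<\eta<1,\tag{1}$$

where $\psi$ is unknown. The reference arm is lossless (see Discussion for loss in both arms). On the sample and reference amplitudes $(a,b)$, the $k$th control MZI acts as

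$$R(\theta_k)=\begin{bmatrix}\cos\theta_k&\sin\theta_k\\-\sin\theta_k&\cos\theta_k\end{bmatrix}\tag{2}$$

when its phase is $\varphi_k=(-1)^{k-1}2\theta_k$ (see Methods).

Sensitivity is measured by the Fisher information $F=\sum_y\dot p_y^2/p_y$ per input photon. Here $p_y$ are the outcome probabilities and a dot denotes $\partial_\psi$. With $N$ photons, locally unbiased estimates obey $\Delta\psi\ge1/\sqrt{NF}$. As in refs. 7 and 8, estimation is local, and a known bias phase places the working point at $\psi=0$. All photons are counted, including those of any local oscillator. We write

$$\epsilon=1-\eta,\qquad \kappa=\frac{\eta}{\epsilon^2}=\frac{1}{4\sinh^2\gamma}.$$

*Review of the CBW theory*

The CBW of refs. 1-3 has $\theta_k=0$ for all $k$, so the sample amplitude is multiplied by $z^n$. If a fraction $s$ of the light enters the sample arm, the best readout gives $F=4n^2s(1-s)\eta^n/(1-s+s\eta^n)$[6]. For $\eta=1$ and $s=1/2$ this is $n^2$, which is the law of ref. 1. With loss, the best splitting is $s=1/(1+r^n)$, which gives the uniform multipass benchmark[5]

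$$F_U(n)=\left(\frac{2nr^n}{1+r^n}\right)^2\le\frac{0.3102}{\gamma^2}.\tag{3}$$

The constant is the maximum of $[2x/(1+e^x)]^2$, reached at $x=n\gamma\approx1.278$.

*Analytical results: optimal CBW*

(i) Upper bound for every protocol

Consider one photon with any finite number of modes and any finite ancilla. The sample is applied $n$ times, to any subset of the modes. Between passes, any $\psi$-independent operation that adds no photon is allowed, including measurement and feedback. The final measurement is arbitrary. Let $T$ be the probability that the sample does not absorb the photon. **Then $\eta^n\le T\le1$, and**

$$\boxed{F\le f_n(T)\equiv\frac{4\eta}{(1-\eta)^2}\,(1-T)\left(1-\frac{\eta^n}{T}\right).}\tag{4}$$

The proof uses a minimization over phases, as in purification bounds[10,11]. It proceeds pass by pass, as in ref. 12. The added ingredient is an invariant that tracks information and absorption together.

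By enlarging the ancilla, we may take the input $u_0$ to be pure and the intermediate operations to be unitaries $U_k$. A photon that is detected or discarded early is kept in a spare mode. Let $u_k$ be the unnormalized state of the unabsorbed branch after pass $k$. Splitting it into orthogonal sample and reference parts gives

$$U_ku_{k-1}=a_k+b_k,\qquad u_k=za_k+b_k,\qquad T_k=\|u_k\|^2,\qquad T=T_n .$$

Absorption at pass $k$ leaves the branch $\sqrt\epsilon\,a_k$, which acquires no further dependence on $\psi$. We grant the observer all these mutually incoherent branches, which can only increase $F$.

For a vector $x(\psi)$, define $Q(x)=\min_{h\in\mathbb R}\|\dot x-ihx\|^2$, and let $h_x$ be a minimizer. Then

$$\|\dot x-ihx\|^2=Q(x)+\|x\|^2(h-h_x)^2.\tag{5}$$

A measurement on branches $x_j$ has $p_y=\sum_j\langle x_j|M_{yj}|x_j\rangle$, with $M_{yj}\ge0$ and $\sum_yM_{yj}=1$. With $\delta_j=\dot x_j-ih_{x_j}x_j$, we have $\dot p_y=2\,\mathrm{Re}\sum_j\langle x_j|M_{yj}|\delta_j\rangle$. The Cauchy-Schwarz inequality gives $\dot p_y^2\le4p_y\sum_j\langle\delta_j|M_{yj}|\delta_j\rangle$. Dividing by $p_y$ and summing over $y$,

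$$F\le4J_n,\qquad J_k\equiv Q(u_k)+\epsilon\sum_{j\le k}Q(a_j).\tag{6}$$

Now fix a pass $k$, and put $\alpha=\|a_k\|^2$, $\beta=\|b_k\|^2$ and $d=h_{a_k}-h_{b_k}$. Thus $T_{k-1}=\alpha+\beta$ and $T_k=\eta\alpha+\beta$. A fixed unitary leaves $Q$ unchanged. Multiplication by $z$ scales $Q$ by $\eta$ and increases the minimizer by one. Applying equation (5) to the two orthogonal parts and minimizing over $h$ gives

$$Q(u_{k-1})=Q(a_k)+Q(b_k)+\frac{\alpha\beta d^2}{T_{k-1}},\qquad Q(u_k)=\eta Q(a_k)+Q(b_k)+\frac{\eta\alpha\beta(d+1)^2}{T_k}.$$

Therefore

$$J_k=J_{k-1}-\frac{\alpha\beta d^2}{T_{k-1}}+\frac{\eta\alpha\beta(d+1)^2}{T_k},\qquad \frac{\alpha\beta d^2}{T_{k-1}}\le J_{k-1}.\tag{7}$$

Define $A_k=1-T_k$ and $B_k=T_k-\eta^k$, and abbreviate $A=A_{k-1}$, $B=B_{k-1}$. Then

$$A_k=A+\epsilon\alpha,\qquad B_k=\eta B+\epsilon\beta.\tag{8}$$

Since $A_0=B_0=0$, both sequences are nonnegative, so $\eta^k\le T_k\le1$. We show by induction that

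$$S_k\equiv A_kB_k-T_kJ_k/\kappa\ge0.\tag{9}$$

Initially $S_0=0$. Put $w=d\sqrt{\alpha\beta/\kappa}$. Since $r/\sqrt\kappa=\epsilon$, the first relation in equation (7) reads

$$\frac{T_kJ_k}{\kappa}=\frac{T_k}{T_{k-1}}\left(AB-S_{k-1}-w^2\right)+\left(rw+\epsilon\sqrt{\alpha\beta}\right)^2.$$

Subtract this from $A_kB_k=\eta AB+\epsilon(A\beta+\eta B\alpha)+\epsilon^2\alpha\beta$, and use $T_k/T_{k-1}=\eta+\epsilon\beta/T_{k-1}$. The result is

$$S_k=\frac{T_k}{T_{k-1}}S_{k-1}+\epsilon G_k,\qquad G_k=A\beta+\eta B\alpha-\frac{\beta\,(AB-w^2)}{T_{k-1}}-2rw\sqrt{\alpha\beta}.\tag{10}$$

If $S_{k-1}\ge0$, the second relation in equation (7) gives $w^2\le AB$. Write $w^2=\lambda AB$ with $0\le\lambda\le1$. Using $w\le|w|$ and $1-B/T_{k-1}=\eta^{k-1}/T_{k-1}$,

$$G_k\ge\left(\sqrt{\lambda A\beta}-\sqrt{\eta B\alpha}\right)^2+(1-\lambda)A\beta\,\frac{\eta^{k-1}}{T_{k-1}}\ge0.\tag{11}$$

This proves equation (9). Equation (6) then gives $F\le4\kappa A_nB_n/T_n$, which is equation (4).

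In a passive linear network, the same bound per photon holds for all classical light and for every state of a single input mode, whether sub-Poissonian or not (see Methods).

(ii) A chain that attains the bound

Choose any real $k_0$, and define

$$t_k=\tan\chi_k=e^{\gamma(k-k_0)},\qquad 0<\chi_k<\pi/2,\qquad k=0,\dots,n.$$

Set the input splitter to give the in-phase amplitudes $(\sin\chi_1,\cos\chi_1)$. Set $\theta_k=\chi_{k+1}-\chi_{k-1}$ for $1\le k\le n-1$, that is,

$$\boxed{\tan\theta_k=\frac{\sinh\gamma}{\cosh[\gamma(k-k_0)]}.}\tag{12}$$

**This chain has $F=f_n(T)$ at $\psi=0$, and $T$ covers $(\eta^n,1)$ as $k_0$ varies.** At the two endpoints $f_n=0$, so equation (4) is sharp everywhere.

Hyperbolic-secant couplings are known to be exactly solvable in other settings[13,14]. The present chain can likewise be solved for all $\psi$. Let $e_k=(\sin\chi_k,\cos\chi_k)$ and $v_k=(\cos\chi_k,-\sin\chi_k)$, and write the field after pass $k$ as $X_ke_{k-1}+Y_kv_{k-1}$. The coupler $R(\theta_k)$ maps $e_{k-1},v_{k-1}$ to $e_{k+1},v_{k+1}$. The field entering pass $k$ is therefore $X_{k-1}e_k+Y_{k-1}v_k$, with $(X_0,Y_0)=(1,0)$. Applying $\mathrm{diag}(z,1)$, with $t=t_k$ and $t_{k-1}=rt$, gives

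$$\begin{bmatrix}X_k\\Y_k\end{bmatrix}=\cos\chi_k\cos\chi_{k-1}\,K\begin{bmatrix}X_{k-1}\\Y_{k-1}\end{bmatrix},\qquad K=\begin{bmatrix}1+rzt^2&-t(1-rz)\\t(z-r)&z+rt^2\end{bmatrix}.\tag{13}$$

With $\Lambda=(z-r)/(1-rz)$, direct multiplication shows that

$$K\begin{bmatrix}1\\\Lambda rt\end{bmatrix}=(1+r^2t^2)\begin{bmatrix}1\\\Lambda t\end{bmatrix},\qquad K\begin{bmatrix}-rt\\\Lambda\end{bmatrix}=z(1+r^2t^2)\begin{bmatrix}-t\\\Lambda\end{bmatrix}.$$

Because $1+r^2t^2=1/\cos^2\chi_{k-1}$, both $(\cos\chi_k,\Lambda\sin\chi_k)$ and $z^k(-\sin\chi_k,\Lambda\cos\chi_k)$ solve equation (13). Their combination with weights $\cos\chi_0$ and $-\sin\chi_0$ meets the initial condition. Using $t_0/t_n=r^n$,

$$X_n=\cos\chi_0\cos\chi_n+z^n\sin\chi_0\sin\chi_n,\tag{14}$$

$$Y_n=\cos\chi_0\sin\chi_n\,\frac{z-r}{1-rz}\,\left[1-(rz)^n\right].\tag{15}$$

The last BS turns the final amplitudes $(a,b)$ into detection probabilities $I_\pm=|b\pm ia|^2/2$. Since $b\pm ia=e^{\pm i\chi_{n-1}}(X_n\pm iY_n)$, the complete fringes are

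$$I_\pm(\psi)=\tfrac12|X_n\pm iY_n|^2.\tag{16}$$

At $\psi=0$, $Y_n=0$ and $T=X_n^2=(1+t_0^2)/(1+t_n^2)$. This runs from $\eta^n$ to $1$ as $k_0$ runs over the real line. It also satisfies

$$1-T=(1-\eta^n)\sin^2\chi_n,\qquad 1-\eta^n/T=(1-\eta^n)\cos^2\chi_0.\tag{17}$$

Since $\partial_\psi=iz\partial_z$, the derivative $\dot X_n$ is imaginary at $\psi=0$. There $\dot Y_n=i\sigma$, where $\sigma=\sqrt\kappa\,(1-\eta^n)\cos\chi_0\sin\chi_n$. Hence $I_\pm=T/2$ and $\dot I_\pm=\mp\sigma\sqrt T$. By equation (17),

$$F=\frac{\dot I_+^2}{I_+}+\frac{\dot I_-^2}{I_-}=4\sigma^2=f_n(T).\tag{18}$$

Thus, two paths and two photon counters suffice.

(iii) Uniqueness of the light distribution

**Every protocol in (i) that attains equation (4) with $\eta^n<T<1$ has**

$$\frac{\|a_k\|^2}{\|b_k\|^2}=\eta^{n-k}\,\frac{1-T}{T-\eta^n},\qquad k=1,\dots,n.\tag{19}$$

Equality requires $S_n=0$, so every $G_k$ vanishes by equation (10). Equation (11) then gives $A\beta=\eta B\alpha$ at each pass. By equation (8), the vectors $(\alpha,\beta)$, $(A_{k-1},\eta B_{k-1})$ and $(A_k,B_k)$ are parallel. The last is nonzero for $k\ge1$, because $A_k+B_k=1-\eta^k$. Working backward from $k=n$ gives equation (19).

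The sample-to-reference intensity ratio must therefore *grow* by a factor $1/\eta$ per stage. In the uniform CBW it shrinks by a factor $\eta$.

(iv) Maximum sensitivity per input photon

The function $f_n(T)=4\kappa(1+\eta^n-T-\eta^n/T)$ is concave and peaks at $T=r^n$, which corresponds to $k_0=n/2$. **The exact optimum of order $n$ is therefore**

$$\boxed{F_{opt}(n)=\frac{4\eta\,(1-\eta^{n/2})^2}{(1-\eta)^2},\qquad \Delta\psi_{opt}=\frac{\sinh\gamma}{(1-e^{-n\gamma})\sqrt N}.}\tag{20}$$

As $\eta\to1$, all $\theta_k$ vanish and $\Delta\psi_{opt}\to1/(n\sqrt N)$. The law of ref. 1 is thus the lossless limit of equation (20). Comparison with equation (3) gives

$$\frac{F_{opt}(n)}{F_U(n)}=\left(\frac{\sinh n\gamma}{n\sinh\gamma}\right)^2>1\qquad(n\ge2).\tag{21}$$

Since $F_{opt}$ increases with $n$, it also exceeds $F_U(m)$ for every $m<n$. For $\gamma\to0$ and $n\gamma\to\infty$, its ratio to the best uniform chain of any order tends to $1/0.3102\approx3.22$.

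For the $n=2$ apparatus of ref. 1, the optimal input is still 50/50. It suffices to cancel the $\pi/2$ phase of the first BS and to set $\varphi=2\arctan(\sinh\gamma)$. This raises $F$ from $8\eta^2/(1+\eta^2)$ to $4\eta$.

*Discussion*

For arbitrary quantum light, the total Fisher information is at most $4\eta D/(1-\eta)$, where $D$ is the mean photon number entering the sample, summed over the passes[7,8,11] (see Methods). Suppose no photons are added after the input. Each pass then absorbs at most a fraction $\epsilon$ of those remaining, so $\epsilon D\le N(1-\eta^n)$. Per input photon, every entangled or squeezed strategy of order $n$ therefore obeys

$$F\le F_Q(n)\equiv4\kappa(1-\eta^n),\qquad \frac{F_{opt}(n)}{F_Q(n)}=\tanh\frac{n\gamma}{2}.\tag{22}$$

The possible advantage of such light over the laser-driven chain vanishes exponentially with $n$. Table 1 shows the size of these effects.

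**Table 1| Fisher information per input photon for $\eta=0.9$,** evaluated from equations (3), (20) and (22).

| $n$ | Uniform, $F_U(n)$ | Best uniform of order $\le n$ | Present chain, $F_{opt}$ | Bound for any light, $F_Q$ |
|---|---|---|---|---|
| 3 | 7.64 | 7.64 | 7.69 | 97.6 |
| 10 | 55.1 | 55.1 | 60.4 | 234.5 |
| 24 | 111.7 | 111.7 | 185.4 | 331.3 |
| 50 | 44.9 | 111.7 | 310.2 | 358.1 |
| 100 | 1.05 | 111.7 | 356.3 | 360.0 |

Equation (4) also settles the finite-order problem per absorbed photon, where the optimum at given $T$ is $4\kappa(1-\eta^n/T)$. As $T\to1$, equation (12) reduces to its tail, $\theta_k\simeq(1-\eta)t_1\eta^{-k/2}$, which is the design of Koppell and Kasevich[8]. Their design is thus the endpoint of the trade-off at which $F\to0$. At $T=r^n$, the present chain has the largest possible information per input photon. It still retains a fraction $1/(1+r^n)$ of their information per absorbed photon.

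The gain requires giving up a purely sinusoidal fringe. If every output of a passive laser-driven network is a sinusoid in $m\psi$, photon counting gives at most $F_U(m)$, however the network is built (see Methods). Equation (3) is therefore the limit for all devices with a pure CBW fringe. The fringes of equation (16) mix several harmonics. At $k_0=n/2$, their normalized difference $(I_--I_+)/(I_-+I_+)$ has central slope $2\sinh(n\gamma/2)/\sinh\gamma$. For $n\ge3$, this exceeds the slope $n$ of the lossless CBW.

Two limits on the scope should be noted. First, the gain comes from loss that is specific to the sample arm. If every mode of a passive chain has an additional transmissivity $\xi$ per stage, this acts as a $\psi$-independent erasure at the output. It multiplies $F_U(n)$ and $F_{opt}(n)$ by $\xi^n$. Equation (21) is unchanged, but the factor 3.22 requires $\xi^n\approx1$. For equal loss in both arms, the uniform CBW is already optimal at that order.

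Second, equation (20) is not claimed to be optimal when a local oscillator is supplied free of charge. Even with that help, however, a uniform chain gives only $4n^2\eta^n\le4/(e\gamma)^2$[7,8]. This is about 195 for $\eta=0.9$, and the present chain exceeds it for $n\ge26$ with all of its photons counted.

*Conclusion*

The trade-off between phase information and absorption was determined exactly for every number of passes and every sample transmissivity. The bound covers adaptive single-photon protocols, as well as classical or single-mode light in any passive network. It is attained by a CBW chain whose control phases follow equation (12). The resulting sensitivity, equation (20), extends the $n$-fold CBW law to absorbing samples and improves with every added stage. It strictly exceeds the optimized multipass sensitivity for all $n\ge2$. An experimental test remains to be done.

**Methods**

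*Control MZI.* With the matrices of ref. 1, $[BS]=\frac1{\sqrt2}\begin{bmatrix}1&i\\i&1\end{bmatrix}$ and $[\varphi]=\mathrm{diag}(e^{i\varphi},1)$,

$$[BS][\varphi][BS]=ie^{i\varphi/2}\begin{bmatrix}\sin(\varphi/2)&\cos(\varphi/2)\\\cos(\varphi/2)&-\sin(\varphi/2)\end{bmatrix}.$$

In that layout the sample alternates between the lower and upper arms, starting with the lower. For odd $k$ the matrix maps $(b,a)$ to $(a',b')$, which is $R(\varphi/2)$ up to a global phase. For even $k$ it maps $(a,b)$ to $(b',a')$, which is $R(-\varphi/2)$. This gives equation (2).

*Many photons.* Consider a passive linear network and a mixture of states, each occupying one input mode. The mode may differ between components. This includes all classical light, because a multimode coherent state is a coherent state of one suitable mode.

With no uncounted phase reference, the measurement commutes with the total photon number. The lossy network is covariant under a common phase shift, so the input may be replaced by a mixture of Fock states. Let component $j$ have probability $P_j$, photon number $m_j$ and single-photon survival probability $T^{(j)}$. Including the loss modes, its state is the $m_j$-fold tensor power of a single-photon state.

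Equation (4) holds for all measurements, so it bounds the quantum Fisher information, which is additive and convex. Together with the concavity of $f_n$, this gives

$$F_{total}\le\sum_jP_jm_jf_n(T^{(j)})\le Nf_n(T),$$

where $N=\sum_jP_jm_j$ and $NT=\sum_jP_jm_jT^{(j)}$. The same inequality holds when the network is readjusted between pulses, because conditional Fisher informations add.

The chain in (ii) attains this bound for any photon statistics. At $\psi=0$, each detected photon chooses either counter independently with probability $1/2$. The count difference thus has mean zero, variance $NT$ and slope $2N\sigma\sqrt T$. Dividing it by this slope gives a locally unbiased estimate with variance $1/(4N\sigma^2)=1/[Nf_n(T)]$.

*Pure CBW fringes.* For a laser input, the normalized output amplitudes of a finite passive network are polynomials $E_j(z)$. They satisfy $\sum_j|E_j|^2\le1$ on $|z|=1$, where the sample would be lossless. Poisson counting gives $F=\sum_j\dot I_j^2/I_j$, with $I_j=|E_j(re^{i\psi})|^2$.

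Suppose each $I_j$ is a constant plus a sinusoid in $m\psi$, and omit outputs that vanish identically. Being nonnegative, $I_j$ equals $|q_j(re^{i\psi})|^2$ for some $q_j=c_j+g_jz^m$ with $|c_j|\ge|g_j|r^m$. The rational function $E_j/q_j$ is holomorphic in $|z|<r$ and has modulus one on $|z|=r$. It is therefore a finite Blaschke product in $z/r$, whose modulus is at least one for $|z|>r$. Hence $\sum_j|q_j|^2\le1$ on $|z|=1$.

For any real $h$, $\dot I_j=2\,\mathrm{Re}[\bar q_j(\dot q_j-ihq_j)]$. Choosing $h=mr^m/(1+r^m)$ gives

$$F\le4\sum_j|\dot q_j-ihq_j|^2=4h^2\sum_j|c_j-g_je^{im\psi}|^2\le4h^2=F_U(m).$$

The last inequality evaluates $\sum_j|q_j|^2$ at a point of the unit circle with $z^m=-e^{im\psi}$.

*Bound for arbitrary light.* The known purification argument[11] is included for completeness. Represent each pass by a loss beam splitter with vacuum in its other port, followed by $\exp[i\psi(\hat n_s-\eta\hat n_l/\epsilon)]$. Here $\hat n_s$ and $\hat n_l$ count the surviving and lost photons, and the phase on the lost photons is unobservable.

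For $m$ incident photons, $\hat n_s$ is binomial, so the generator has mean zero and variance $m\eta/\epsilon$. The resulting isometry $V$ thus obeys $V^\dagger\dot V=0$ and $\dot V^\dagger\dot V=\eta\hat m/\epsilon$. The first identity makes the $n$ terms in the derivative of the total purified state $\Psi$ mutually orthogonal. The second then gives $F_{total}\le4\|\dot\Psi\|^2=4\eta D/\epsilon$.
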